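\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\title{The corner term of the hard wall Coulomb gas\\ by comparison with smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_n(D)$ be the partition function of the determinantal Coulomb gas confined to a Jordan domain $D$ of unit capacity with corners of interior angles $\pi\alpha_1,\dots,\pi\alpha_m$. We give a short proof of the corner formula of Johansson and Viklund, in the sharper form
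\[
\log\frac{Z_n(D)}{Z_n(\D)}=-\frac{\log n}{6}\sum_{p=1}^m\Big(\alpha_p+\frac1{\alpha_p}-2\Big)+O(1),
\]
and for piecewise smooth rather than piecewise analytic boundaries. Two elementary inequalities compare the free energy with the Loewner energy of a rounded subdomain and of an equipotential. These energies are estimated by the Dirichlet principle and the Cauchy--Schwarz inequality. No asymptotics of Grunsky coefficients are needed.
\end{abstract}

\section{Introduction and main results}

The free energy of a planar particle system carries information about the shape of its container, and corners are expected to contribute a logarithmic term \cite{CP}. For the determinantal Coulomb gas with a hard wall this was established by Johansson and Viklund \cite{JV}. Our purpose is to give a simpler proof of their theorem.

For a bounded Jordan domain $D$ with boundary $\eta$, put
\[
Z_n(D)=\frac1{n!}\int_{D^n}\prod_{1\le k<\ell\le n}|z_k-z_\ell|^2\prod_{k=1}^n d^2z_k .
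\]
For the unit disc, $Z_n(\D)=\pi^n/n!$. Let $g(z)=r_\infty z+O(1)$, $r_\infty>0$, map $\{|z|>1\}$ conformally onto the exterior of $\eta$, so that $r_\infty=r_\infty(D)$ is the capacity. We study the normalized free energy
\[
F_n(D)=-\log\frac{Z_n(D)}{r_\infty(D)^{n(n+1)}Z_n(\D)},\qquad F_0(D)=0 .
\]
Let $\mathcal S_m$ be the class of bounded Jordan domains whose boundary is made of $m$ arcs, smooth up to their endpoints, which meet at corners $w_1,\dots,w_m$ with interior angles $\pi\alpha_p$, where $\alpha_p\in(0,2)\setminus\{1\}$. For $D\in\mathcal S_m$ write
\[
c_D=\frac16\sum_{p=1}^m\Big(\alpha_p+\frac1{\alpha_p}-2\Big).
\]

\begin{theorem}\label{thm:main}
If $D\in\mathcal S_m$, then $F_n(D)=c_D\log n+O(1)$ as $n\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.3]{JV}, which states that $F_n(D)/\log n\to c_D$ when the arcs are analytic. The same argument sharpens \cite[Theorem 1.4]{JV}, on the Loewner energy $I^L$ (see Section~\ref{sec:loewner}) of the equipotentials $\eta_t=g(e^t\T)$, where $\T=\partial\D$.

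\begin{theorem}\label{thm:equi}
If $D\in\mathcal S_m$, then $I^L(\eta_t)=12c_D\log(1/t)+O(1)$ as $t\to0+$.
\end{theorem}

\subsection{Comparison with smooth domains}

The following inequalities reduce both theorems to estimates for smooth curves.

\begin{proposition}\label{prop:comp}
Let $D$ be a bounded Jordan domain with piecewise smooth boundary. Then $F_n(D)$ is nondecreasing in $n$. For every smooth Jordan domain $\Omega\subset D$,
\begin{equation}\label{inner}
F_n(D)\le\frac1{12}I^L(\partial\Omega)+n(n+1)\log\frac{r_\infty(D)}{r_\infty(\Omega)},
\end{equation}
and for every $t>0$, with $q=e^{-2t}$,
\begin{equation}\label{outer}
\frac1{12}I^L(\eta_t)\le(1-q)\sum_{k=0}^\infty q^kF_k(D).
\end{equation}
\end{proposition}

In \eqref{inner} we round off each corner along an arc of harmonic measure about $1/n$, seen from infinity. This changes the capacity by only $O(n^{-2})$. In \eqref{outer} we take $t=1/n$. Both curves look like a wedge at distances between $n^{-\gamma}$ and $1$ from a corner, where $\pi\gamma=\pi(2-\alpha)$ is the exterior angle. Up to a bounded error, the Loewner energy is the least Dirichlet energy of an extension of the tangent angle to the plane. This angle has to change by $\pi(1-\alpha)$ across sectors of openings $\pi\alpha$ and $\pi\gamma$, at a cost of
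\[
(1-\alpha)^2\Big(\frac1\alpha+\frac1\gamma\Big)\log n^{\gamma}=2\Big(\alpha+\frac1\alpha-2\Big)\log n .
\]
This accounts for the constant $c_D$.

\subsection{Discussion}

The proof in \cite{JV} is the only earlier one that we know of. It writes $e^{-F_n}$ as a truncated determinant of the Grunsky operator $B$ and finds the asymptotics of the entries of $B$ by contour deformation. It then compares the traces of all powers with those of explicit Hardy kernels and sums the resulting series. We keep only the determinant formula, which goes back to \cite{TT} and is reproved in a few lines below. See \cite{BS} for the related use of the Grunsky matrix in the theory of Bergman polynomials.

Several ingredients come from earlier work. The monotonicity of $F_n$ and its convergence to $I^L/12$ for regular curves are noted in \cite{JV}. It is also observed there that the angle function arises from a truncated Dirichlet integral, and a direct proof of the limit in Theorem~\ref{thm:equi} is asked for. The cutoff $n^{-\gamma}$ appears in Li's non-rigorous study of general temperatures \cite{Li}. Using Grunsky-type inequalities to bound the distortion of capacity is classical, see \cite[Chapter 11]{Po1}. The description of the Loewner energy of a smooth curve that we need, Proposition~\ref{prop:energy}, combines results of Schiffer and Hawley \cite{SH}, Takhtajan and Teo \cite{TT}, and Viklund and Wang \cite{VW}. We include a one-page proof, so that nothing rests on these longer works. What is new is the reduction to smooth curves by \eqref{inner} and \eqref{outer}.

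Johansson and Viklund conjecture that $F_n(D)-c_D\log n$ converges. We prove that it is bounded, and the conjecture is not settled here.

\subsection{Outline of the paper}

Section~\ref{sec:prel} collects background, and Section~\ref{sec:det} proves Proposition~\ref{prop:comp}. In Section~\ref{sec:main} the theorems are deduced from two estimates at the corners, which are proved in Section~\ref{sec:corner}. Section~\ref{sec:identity} proves Proposition~\ref{prop:energy} and can be skipped by a reader who accepts that known result.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and the conformal map at a corner}

Smooth means $C^\infty$, and smooth curves have nonvanishing velocity. We assume $0\in D$. We write $D_t$ for the interior of $\eta_t$, $r_0(D)$ for the conformal radius of $D$ at $0$, and $\Dir_V(u)=\frac1\pi\int_V|\nabla u|^2d^2z$. Constants $C$ depend only on $D$ and may change from line to line. The map $g$ extends to a homeomorphism $\T\to\eta$. For $D\in\mathcal S_m$ put $z_p=g^{-1}(w_p)$, $\gamma_p=2-\alpha_p$ and
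\begin{equation}\label{lambda}
\lambda_p=(1-\alpha_p)^2\Big(\frac1{\alpha_p}+\frac1{\gamma_p}\Big),\qquad\text{so that}\qquad\sum_{p=1}^m\gamma_p\lambda_p=12c_D .
\end{equation}
When a corner is fixed we drop the index from $\alpha_p,\gamma_p,\lambda_p$.

Suppose that a conformal map between Jordan domains takes an open segment or circular arc of the boundary to an arc of class $C^{k,\kappa}$, with $k\ge1$ and $0<\kappa<1$. By the Kellogg--Warschawski theorem, the map is then locally $C^{k,\kappa}$ up to that part of the boundary, with nonvanishing derivative. See \cite[Theorems 3.5 and 3.6]{Po2}; the local form follows from the global one by reflection. We need the following standard consequence.

\begin{lemma}\label{lem:corner}
Fix a corner and let $G(s)=g(z_pe^s)-w_p$ for $\re s\ge0$. There are $A\ne0$ and $0<\kappa\le\gamma$ such that, as $s\to0$,
\[
G(s)=As^{\gamma}\big(1+O(|s|^\kappa)\big),\qquad G'(s)=A\gamma s^{\gamma-1}\big(1+O(|s|^\kappa)\big).
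\]
\end{lemma}

\begin{proof}
Each arc at $w_p$ has the form $w_p+xb(x)$, $x\ge0$, with $b$ smooth and $|b(0)|=1$. The map $(w-w_p)^{1/\gamma}$ is conformal on the exterior of $\eta$ near $w_p$. It sends this arc to $y\,b(y^\gamma)^{1/\gamma}$, $y\ge0$, whose derivative is a smooth function of $y^\gamma$. The two image arcs meet at the angle $\pi$, so they form a $C^{1,\kappa}$ arc with $\kappa=\min(\gamma,1/2)$. The Kellogg--Warschawski theorem on a small half-disc gives $(G^{1/\gamma})'(s)=A_0+O(|s|^\kappa)$ with $A_0\ne0$, and both formulas follow.
\end{proof}

\subsection{Grunsky operator and Faber polynomials}

The Grunsky matrix $B=(\sqrt{k\ell}\,a_{k\ell})_{k,\ell\ge1}$ is the symmetric matrix given by
\begin{equation}\label{grunsky}
\log\frac{g(\zeta)-g(z)}{\zeta-z}=\log r_\infty-\sum_{k,\ell\ge1}a_{k\ell}\zeta^{-k}z^{-\ell},\qquad|\zeta|,|z|>1 .
\end{equation}
The exterior map of $D_t$ is $g(e^tz)$, so its Grunsky matrix is $B_t=EBE$ with $E=\operatorname{diag}(e^{-kt})_{k\ge1}$.

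The Faber polynomials $P_k(w)=r_\infty^{-k}w^k+\cdots$ are defined by $\log\frac{g(\zeta)-w}{r_\infty\zeta}=-\sum_{k\ge1}P_k(w)\zeta^{-k}/k$ for large $\zeta$. For $x\in\C^n\subset\ell^2$ let $Q_x=\sum_kx_kP_k/\sqrt k$. Setting $w=g(z)$ and comparing with \eqref{grunsky}, we get
\begin{equation}\label{faber}
Q_x(g(z))=\sum_{k\ge1}\frac{x_kz^k+(Bx)_kz^{-k}}{\sqrt k}.
\end{equation}
By Green's formula,
\[
\frac1\pi\int_{D_t}|Q_x'|^2d^2w=\frac1{2\pi i}\int_{\eta_t}\overline{Q_x}\,dQ_x=\sum_{k\ge1}\big(e^{2kt}|x_k|^2-e^{-2kt}|(Bx)_k|^2\big).
\]
Our curves have zero area, so letting $t\to0$ gives the classical area identity
\begin{equation}\label{area}
\frac1\pi\int_D|Q_x'|^2d^2w=\|x\|^2-\|Bx\|^2 .
\end{equation}
In particular $\|B\|\le1$ on $\ell^2$.

\subsection{The Loewner energy}\label{sec:loewner}

Suppose that $\eta$ is smooth, with positively oriented unit tangent $T$. Its \emph{winding function} $\varphi$ is a continuous branch of $\arg(T(w)/iw)$ on $\eta$. Such a branch exists because $T$ and $w$ both wind once around $0$. Let $u$ be the bounded extension of $\varphi$ that is harmonic on both sides of $\eta$, and set
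\[
\E(\eta)=\Dir_\C(u).
\]
The function $u$ is Lipschitz. By the Dirichlet principle, $\E(\eta)\le\Dir_\C(v)$ for every compactly supported Lipschitz extension $v$ of $\varphi$.

\begin{proposition}[\cite{SH,TT,VW}]\label{prop:energy}
If $D\ni0$ is a smooth bounded Jordan domain, then $B$ is Hilbert--Schmidt and
\begin{equation}\label{energy}
-12\log\det(I-B^*B)=\E(\eta)+2\log\frac{r_0(D)}{r_\infty(D)} .
\end{equation}
\end{proposition}

The common value is the Loewner energy $I^L(\eta)$ of \cite{Wa}. For the left side see \cite[Chapter II]{TT}, and for the right side see \cite[Theorems 1.2 and 1.4]{VW}. The reader may take this as the definition of $I^L$. Both $r_0$ and $r_\infty$ lie between $\min_\eta|w|$ and $\max_\eta|w|$. Hence
\begin{equation}\label{ILE}
I^L=\E+O(1),
\end{equation}
uniformly over smooth Jordan curves that surround $0$ and lie in a fixed compact subset of $\C\setminus\{0\}$.

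\section{Determinant formula and comparison inequalities}\label{sec:det}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Andr\'eief's identity, $Z_n(D)$ is the Gram determinant of $1,w,\dots,w^{n-1}$ in $L^2(D)$. The polynomial $P_k'/\sqrt{\pi k}$ has degree $k-1$ and leading coefficient $\sqrt{k/\pi}\,r_\infty^{-k}$. The Gram determinant of the first $n$ of these is therefore $e^{-F_n(D)}$, and \eqref{area} gives
\begin{equation}\label{det}
e^{-F_n(D)}=\det\big((I-B^*B)_{k\ell}\big)_{1\le k,\ell\le n}.
\end{equation}
A quotient of consecutive Gram determinants is the squared distance from the last vector to the span of the others. So the increments $d_k(D)=F_k(D)-F_{k-1}(D)$ satisfy
\begin{equation}\label{min}
e^{-d_k(D)}=\min\big\{\|x\|^2-\|Bx\|^2:\ x\in\C^k,\ x_k=1\big\}.
\end{equation}
The choice $x=(0,\dots,0,1)$ shows that $d_k\ge0$, so $F_n$ is nondecreasing. For a smooth domain $\Omega$ the operator $B^*B$ is trace class, and the determinants in \eqref{det} converge to the Fredholm determinant. Thus
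\begin{equation}\label{limit}
F_n(\Omega)\le\sum_{k\ge1}d_k(\Omega)=\frac1{12}I^L(\partial\Omega).
\end{equation}
If $\Omega\subset D$, then $Z_n(\Omega)\le Z_n(D)$, and \eqref{inner} follows.

Next let $x\in\C^k$ with $x_k=1$. We use $\|E\|\le1$, then \eqref{min} for the vector $e^{kt}Ex$, and finally the convexity of the exponential function:
\[
\|x\|^2-\|B_tx\|^2\ge\big(\|x\|^2-\|Ex\|^2\big)+\big(\|Ex\|^2-\|BEx\|^2\big)\ge(1-q^k)+q^ke^{-d_k(D)}\ge e^{-q^kd_k(D)} .
\]
Hence $d_k(D_t)\le q^kd_k(D)$. By \eqref{limit} for $D_t$,
\[
\frac1{12}I^L(\eta_t)\le\sum_{k\ge1}q^kd_k(D)=(1-q)\sum_{k\ge0}q^kF_k(D).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Let $D\in\mathcal S_m$. The next two propositions are proved in Section~\ref{sec:corner}.

\begin{proposition}\label{prop:lower}
For all small $t>0$ we have $I^L(\eta_t)\ge12c_D\log(1/t)-C$.
\end{proposition}

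\begin{proposition}\label{prop:upper}
For all small $\delta>0$ there is a smooth Jordan domain $\Omega_\delta\subset D$ with
\[
I^L(\partial\Omega_\delta)\le12c_D\log(1/\delta)+C,\qquad\log\frac{r_\infty(D)}{r_\infty(\Omega_\delta)}\le C\delta^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equi}]
Taking $\Omega=\Omega_{1/n}$ in \eqref{inner} gives the upper bound
\[
F_n(D)\le c_D\log n+C
\]
for large $n$, and hence for all $n\ge1$. Since $\log k\le\log(1/t)+kt$, it follows that
\begin{equation}\label{tail}
F_k(D)-c_D\log(1/t)\le C(1+kt),\qquad k\ge0,\quad0<t\le1 .
\end{equation}
The weights $(1-q)q^k$ in \eqref{outer} form a probability distribution with mean $1/(e^{2t}-1)\le1/(2t)$. So \eqref{outer} and \eqref{tail} give $I^L(\eta_t)\le12c_D\log(1/t)+C$. Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:equi}.

Now take $t=1/n$. The indices $k<n$ have total weight $1-e^{-2}$, and for them $F_k(D)\le F_n(D)$. For the others we use \eqref{tail}. Proposition~\ref{prop:lower} and \eqref{outer} give
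\[
-C\le\frac1{12}I^L(\eta_{1/n})-c_D\log n\le(1-e^{-2})\big(F_n(D)-c_D\log n\big)+C,
\]
which is the lower bound in Theorem~\ref{thm:main}.
\end{proof}

\section{Corner contributions}\label{sec:corner}

By \eqref{ILE}, it is enough to prove the two energy bounds with $\E$ in place of $I^L$.

\subsection{Equipotentials}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $u$ be the harmonic extension of the winding function of $\eta_t$. Fix a corner and use the notation of Lemma~\ref{lem:corner}. The curve $\eta_t$ consists of the points $w_p+G(s)$ with $\re s=t$, and its tangent has the direction of $iG'(s)$.

Let $y_0$ be a small constant, let $2t\le y\le y_0$, and put $R=|A|y^\gamma$ and $\varepsilon=t/y+y^\kappa$. By the lemma,
\[
|G(t\pm iy/2)|<R<|G(t\pm2iy)| .
\]
So $\eta_t$ meets the circle $|w-w_p|=R$ at two points $w_\pm=w_p+G(s_\pm)$ with $|s_\pm|\le3y$ and $\arg s_\pm=\pm\pi/2+O(t/y)$. By the lemma again, modulo $2\pi$,
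\[
\arg\frac{G(s_+)}{G(s_-)}=\pi\gamma+O(\varepsilon),\qquad\arg\frac{G'(s_+)}{G'(s_-)}=\pi(\gamma-1)+O(\varepsilon),\qquad\arg\frac{w_+}{w_-}=O(\varepsilon).
\]
The first relation shows that $w_\pm$ divide the circle into arcs of angles $\theta_1=\pi\gamma+O(\varepsilon)$ and $\theta_2=\pi\alpha+O(\varepsilon)$. Since $|\gamma-1|=|1-\alpha|<1$, the other two show that $|u(w_+)-u(w_-)|\ge\pi|1-\alpha|-C\varepsilon$. The Cauchy--Schwarz inequality on each arc gives
\[
\frac1\pi\int_0^{2\pi}\big|\partial_\theta u(w_p+Re^{i\theta})\big|^2d\theta\ge\frac{|u(w_+)-u(w_-)|^2}{\pi}\Big(\frac1{\theta_1}+\frac1{\theta_2}\Big)\ge\lambda-C\varepsilon .
\]
(When $\varepsilon$ is not small, the last step holds trivially for large $C$.) We integrate against $dR/R=\gamma\,dy/y$. Since $\int_{2t}^{y_0}\varepsilon\,dy/y\le C$, the annulus swept out by the circles contributes at least $\gamma\lambda\log(1/t)-C$ to $\Dir_\C(u)$. For small $y_0$ the $m$ annuli are disjoint, and \eqref{lambda} finishes the proof.
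\end{proof}

\subsection{Rounded corners}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{The domain.} Fix a corner. Let $S=\{x+iy:y>|x|\cot(\pi\alpha/2)\}$, a sector of opening $\pi\alpha$. The unit vectors $e_1,e_2$ along its sides are linearly independent over $\R$. Parametrize the two arcs leaving $w_p$ by arclength as $\sigma_1,\sigma_2$, extend them smoothly to negative parameters, and put
\[
\Theta(s_1e_1+s_2e_2)=\sigma_1(s_1)+\sigma_2(s_2)-w_p .
\]
With the arcs suitably labelled, the differential $d\Theta_0$ is a rotation. So for a small fixed $\rho$, $\Theta$ is a diffeomorphism of $\{|\zeta|\le\rho\}$ onto a neighbourhood $V_p$ of $w_p$, under which $S$ corresponds to $D$. We take the $V_p$ disjoint and not containing $0$.

Fix a smooth function $h(x)\ge|x|\cot(\pi\alpha/2)$ such that $S'=\{x+iy:y>h(x)\}$ coincides with $S$ in $|\zeta|\ge1/2$. Let $r=\delta^\gamma$, with $\delta$ so small that $r<\rho$. Define $\Omega_\delta$ by replacing $S$ with $rS'$ in the chart $\Theta$, at every corner. This is a smooth Jordan domain with $0\in\Omega_\delta\subset D$.

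\smallskip
\emph{The energy.} The tangent angle $\tau=\arctan h'$ of $\partial S'$ equals $\pm\pi(1-\alpha)/2$ on the two straight parts. Extend $\tau$ to $|\zeta|\ge1$ by interpolating linearly in $\arg\zeta$, both in $S$ and in the complementary sector. Then extend it to a Lipschitz function on $\C$. The function $\tau_r(\zeta)=\tau(\zeta/r)$ satisfies
\begin{equation}\label{model}
|\nabla\tau_r(\zeta)|\le\frac C{|\zeta|},\qquad\Dir_{\rho\D}(\tau_r)=\lambda\log\frac\rho r+\Dir_\D(\tau).
\end{equation}
For $|\zeta|\le\rho$ and $\vartheta\in\R$, let $\Phi(\zeta,\vartheta)$ be a continuous branch of $\arg\big(d\Theta_\zeta(e^{i\vartheta})/i\Theta(\zeta)\big)$. Define $v$ on $V_p$ by
\[
v(\Theta(\zeta))=\Phi(\zeta,\tau_r(\zeta)).
\]
On $\partial\Omega_\delta\cap V_p$ this is a branch of the winding function of $\partial\Omega_\delta$. Because $d\Theta_\zeta$ is a rotation up to $O(|\zeta|)$, we have $\partial_\vartheta\Phi=1+O(|\zeta|)$. Also $\nabla_\zeta\Phi=O(1)$. A change of variables and \eqref{model} give
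\[
\Dir_{V_p}(v)\le\frac1\pi\int_{\rho\D}(1+C|\zeta|)\big(|\nabla\tau_r|+C\big)^2d^2\zeta\le\Dir_{\rho\D}(\tau_r)+\int_{\rho\D}\frac{C}{|\zeta|}\,d^2\zeta\le\gamma\lambda\log(1/\delta)+C .
\]
For one value $\delta_0$, choose the $m$ branches $\Phi$ to agree with a single winding function of $\partial\Omega_{\delta_0}$, and let $v$ equal this function on the rest of the curve. Extend $v$ from $\partial\Omega_{\delta_0}\cup\bigcup_pV_p$ to a compactly supported Lipschitz function on $\C$. Decreasing $\delta$ changes neither the curve outside the $V_p$ nor the values of $v$ near $\partial V_p$. So the same function can be used outside the $V_p$ for all $\delta\le\delta_0$. The Dirichlet principle and \eqref{lambda} now give $\E(\partial\Omega_\delta)\le12c_D\log(1/\delta)+C$.

\smallskip
\emph{The capacity.} Every point of $\eta\setminus\partial\Omega_\delta$ is within distance $C\delta^{\gamma_p}$ of some $w_p$. By Lemma~\ref{lem:corner}, its preimage under $g$ is $z_pe^{i\theta}$ with $|\theta|<\xi$, where $\xi$ is a fixed multiple of $\delta$. Modify normalized arclength on $\T$ near each $z_p$, by deleting it on $|\theta|<\xi$ and doubling it on $\xi\le|\theta|<2\xi$. The result is a probability measure $\nu$ whose image under $g$ is carried by $\partial\Omega_\delta$. For $k\ge1$,
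\[
\nu_k:=\int z^{-k}d\nu=\frac{\sin2k\xi-2\sin k\xi}{\pi k}\sum_{p=1}^mz_p^{-k}.
\]
Thus $|\nu_k|\le C\min(k\delta^2,1/k)$, and $\sum_k|\nu_k|^2/k\le C\delta^2$. By \eqref{grunsky} and the Fourier series of $\log|\zeta-z|$, for $t>0$,
\[
\iint\log|g(e^t\zeta)-g(e^tz)|\,d\nu(\zeta)d\nu(z)=t+\log r_\infty(D)-\sum_{k\ge1}\frac{|\nu_k|^2}k-\re\sum_{k,\ell\ge1}(B_t)_{k\ell}\frac{\nu_k\nu_\ell}{\sqrt{k\ell}} .
\]
Since $\|B_t\|\le1$, this is at least $\log r_\infty(D)-C\delta^2$. The integrand is bounded above as $t\to0$, so by Fatou's lemma the same lower bound holds at $t=0$. Finally, $\log r_\infty(\Omega_\delta)$ is the maximum of $\iint\log|w-w'|\,d\mu\,d\mu$ over probability measures $\mu$ on $\partial\Omega_\delta$, see \cite[Chapter 5]{Ra}. Taking for $\mu$ the image of $\nu$ gives $\log r_\infty(\Omega_\delta)\ge\log r_\infty(D)-C\delta^2$.
\end{proof}

\section{Proof of the energy identity for smooth curves}\label{sec:identity}

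Like the proof in \cite{TT}, the argument below compares first variations. We vary along equipotentials; the resulting derivative of the Loewner energy is known, see \cite{VWW}.

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
By the Kellogg--Warschawski theorem, the function in \eqref{grunsky} extends smoothly to $\T^2$. So its coefficients decay rapidly and $B$ is Hilbert--Schmidt. Both sides of \eqref{energy} are invariant under dilation. The curves $e^{-t}\eta_t$ depend smoothly on $e^{-t}\in[0,1]$, and hence so do the solutions of their Dirichlet problems. In particular $\det(I-B_t^*B_t)$ and the right side of \eqref{energy} for $D_t$ are continuous on $0\le t\le\infty$. At $t=\infty$ the curve is a circle centred at $0$ and both sides vanish.

Let $f:\D\to D_t$ be conformal with $f(0)=0$, and define the welding $\psi$ by $f(e^{i\psi(\theta)})=g(e^{t+i\theta})$. It remains to show that for $t>0$ both sides have $t$-derivative
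\begin{equation}\label{derivative}
-\frac1\pi\int_0^{2\pi}\Big(\big(\psi''/\psi'\big)^2-(\psi')^2+1\Big)d\theta .
\end{equation}

\emph{The right side.} We use Hadamard's variation. Near $\eta_t$ we compute in the conformal coordinate $\log g^{-1}$, in which the curve moves at unit speed along the outer normal $\mathbf n$. A dot denotes $d/dt$. The harmonic extension of the winding function of $\eta_t$ is $U(g(z))=\arg(zg'(z)/g(z))$ outside, and $H(f(\zeta))=\arg(\zeta f'(\zeta)/f(\zeta))$ inside. The function $U$ does not depend on $t$. Since $H=U$ on $\eta_t$, we have $\dot H=\partial_{\mathbf n}(U-H)$ there. By Green's formula,
\[
\pi\dot\E=\int_0^{2\pi}\big(|\nabla H|^2-|\nabla U|^2+2\dot H\,\partial_{\mathbf n}H\big)d\theta=-\int_0^{2\pi}\big(\partial_{\mathbf n}(U-H)\big)^2d\theta .
\]
Now $U-H$ is the imaginary part of $\log\big(zg'(z)/\zeta f'(\zeta)\big)$, where $g(z)=f(\zeta)$, and the real part equals $\log\psi'$ on $\eta_t$. The Cauchy--Riemann equations give $\partial_{\mathbf n}(U-H)=-\psi''/\psi'$.

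Similarly, the $t$-derivative of $-\log|f^{-1}|$ is harmonic in $D_t$ with boundary values $\psi'$. Evaluating it at $0$, where harmonic measure is $\psi'd\theta/2\pi$, gives $\frac d{dt}\log r_0=\frac1{2\pi}\int_0^{2\pi}(\psi')^2d\theta$. As $\frac d{dt}\log r_\infty=1$, we obtain \eqref{derivative}.

\smallskip
\emph{The left side.} We have $\|B_t\|<1$ and $\dot B_t=-NB_t-B_tN$, where $N=\operatorname{diag}(k)_{k\ge1}$. Put $X=B_t(I-B_t^*B_t)^{-1}B_t^*$. Since $B_t$ is symmetric, $\overline X=B_t^*B_t(I-B_t^*B_t)^{-1}$, and so
\begin{equation}\label{trace}
-12\frac d{dt}\log\det(I-B_t^*B_t)=-24\operatorname{tr}N(X+\overline X)=-48\sum_{k\ge1}kX_{kk}.
\end{equation}
Give $\ell^2$ the inner product $\langle(I-B_t^*B_t)x,y\rangle$. Then $X_{kk}$ is the squared norm of the functional $x\mapsto(B_tx)_k$. By \eqref{area} for $D_t$, the map $x\mapsto Q_x$ is an isometry into the Dirichlet space of $D_t$ modulo constants. That space has the orthonormal basis $(f^{-1})^j/\sqrt j$, $j\ge1$. These functions are analytic across the analytic curve $\eta_t$, so their Faber series converge geometrically and they lie in the range of the isometry. Parseval's identity and \eqref{faber} give
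\[
\frac{X_{kk}}k=\sum_{j\ge1}\frac1j\Big|\frac1{2\pi}\int_0^{2\pi}e^{ij\psi(\theta)+ik\theta}d\theta\Big|^2=-\frac1{4\pi^2}\iint e^{ik(\theta-\omega)}\log\big(1-e^{i(\psi(\theta)-\psi(\omega))}\big)\,d\theta\,d\omega .
\]
For $k\ge1$ the integral is unchanged if we subtract from the logarithm the function $\log(1-e^{i(\theta-\omega)})$, or any periodic function of one variable. So we may replace the logarithm by
\[
M(\theta,\omega)=\log\frac{\sin\frac12(\psi(\theta)-\psi(\omega))}{\sin\frac12(\theta-\omega)} .
\]
Thus $X_{kk}=-kM_k$, where $M_k$ is the coefficient of $e^{-ik(\theta-\omega)}$ in the Fourier series of $M$. The function $M$ is smooth and symmetric, so $M_k=M_{-k}$ and \eqref{trace} equals
\[
24\sum_{k\in\mathbb Z}k^2M_k=\frac{12}\pi\int_0^{2\pi}\partial_\theta\partial_\omega M\big|_{\omega=\theta}\,d\theta .
\]
A Taylor expansion gives $12\,\partial_\theta\partial_\omega M|_{\omega=\theta}=2(\psi''/\psi')'-(\psi''/\psi')^2+(\psi')^2-1$. The first term integrates to zero, and we obtain \eqref{derivative} again.
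\end{proof}

\end{document}
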